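\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[text={150mm,240mm},centering]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Hyperbolicity and nilpotent harmonic bundles]{Hyperbolicity of manifolds with a nilpotent harmonic bundle, via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
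Cadorel and Deng proved that a quasi-compact K\"ahler manifold carrying a nilpotent harmonic bundle with generically injective Higgs field has a finite unramified cover whose smooth projective compactifications are of general type, pseudo-Picard hyperbolic and pseudo-algebraically hyperbolic. We give a short proof, with the same exceptional locus, that uses neither Nevanlinna theory nor Mochizuki's correspondence. All three properties follow from one upper bound for a plurisubharmonic function, given by the Ahlfors--Schwarz lemma. Punctures with trivial monodromy are handled by comparing a harmonic map with its mirror image.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
A manifold is Picard hyperbolic when holomorphic maps into it from the punctured disk have no essential singularity. In \cite{CD21}, Cadorel and Deng obtained this property, outside a proper subvariety, from the existence of a nilpotent harmonic bundle. The purpose of this paper is to give a simpler proof of their two theorems. The terminology is recalled in \S\ref{sec:prelim}.

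\begin{thmx}[Cadorel--Deng]\label{A}
Suppose that a quasi-compact K\"ahler manifold $U$ carries a nilpotent harmonic bundle $(E,\theta,h)$ for which $\theta\colon T_U\to\End(E)$ is injective at some point. Then $U$ has exactly one algebraic structure, and it is quasi-projective. Furthermore $U$ is of log general type, pseudo-Picard hyperbolic and pseudo-algebraically hyperbolic.
\end{thmx}

Their main theorem says that, after a finite cover, these properties hold for the compactification itself.

\begin{thmx}[Cadorel--Deng; $\subset$ Theorem \ref{strong}]\label{B}
Under the hypotheses of Theorem \ref{A}, some finite unramified cover $\tilde U$ of $U$ is a quasi-projective manifold all of whose smooth projective compactifications are of general type, pseudo-Picard hyperbolic and pseudo-algebraically hyperbolic.
\end{thmx}

Theorem \ref{strong} also identifies the exceptional locus, and contains the refined statement \cite[Theorem 7.1]{CD21}. We deduce both theorems from the following criterion. For Theorem \ref{B} it is applied with $B=\varnothing$.

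\begin{thmx}\label{C}
Let $(X,B)$ be a compact K\"ahler log pair of dimension $n$, with K\"ahler form $\omega_X$, and let $Z\subsetneq X$ be an analytic subset containing $B$. On $X\setminus Z$, let $\omega$ be a smooth semipositive $(1,1)$-form and $u\leq0$ a smooth function tending to $-\infty$ along $Z$. Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each holomorphic map $g$ from a complex manifold to $X\setminus Z$, one has $\ddc\log\det g^*\omega\geq(n+1)\,g^*\omega$ wherever $g^*\omega>0$.
\item $\omega+\ddc u\geq\ep\,\omega_X$ for some $\ep>0$.
\item For each holomorphic map $f\colon\Delta\to X\setminus B$ with $f^{-1}(Z)=\{0\}$, the function $e^{u\circ f}|f'|^2_\omega$ tends to $0$ at the origin.
\end{enumerate}
Then $X$ is projective, and $(X,B)$ is of log general type, Picard hyperbolic and algebraically hyperbolic modulo $Z$.
\end{thmx}

Condition (c) involves one disk at a time. Along a disk in a compactification of a suitable cover, either $e^u$ vanishes to high order, or the monodromy around the puncture is trivial. In the second case we only need the Higgs field to be bounded on that disk, and this follows from the maximum principle on a half-disk (Proposition \ref{mirror}).

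\subsection{Related works}
The proof in \cite{CD21}, which builds on the case of variations of Hodge structures \cite{Den20,BB20,Bru20}, has two long steps. The first is a Second Main Theorem, followed by a comparison of several characteristic functions and by Bishop's theorem. The second extends the harmonic bundle across the divisors with trivial monodromy, using Mochizuki's existence and uniqueness theorems \cite{Moc07}, and then compares currents and non-K\"ahler loci on the cover and on its subvarieties. Here the first step is replaced by Lemmas \ref{volume} and \ref{extend}, and the second by Proposition \ref{mirror}. Siu's extension theorem is no longer needed. The theorem of Collins and Tosatti is not used for Theorems \ref{A} and \ref{B}; it only serves to locate the exceptional set at the very end. Boucksom's results on big classes remain an essential input, as in \cite{CD21}. We do not reprove \cite[Theorem C]{CD21}, an auxiliary criterion whose role is taken by Theorem \ref{C}.

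Several ingredients are not new. The form $\omega$, its curvature, and the use of its big class with $\log\log$ potentials (\S\ref{sec:metric}) come from \cite{CD21}; for the Ricci inequality see also \cite[\S3]{Bru20}. The choice of the cover by residual finiteness is due to Deng \cite{Den20}, and Brunebarbe \cite{Bru20} uses level structures to the same end. Multiplying a negatively curved metric by a factor that vanishes on the boundary is a familiar device \cite{Nad89,Rou16,Cad18,Den20}. Deng, Lu, Sun and Zuo \cite[Theorem A]{DLSZ} derive a big Picard theorem from a curvature inequality like \eqref{eq:ricci}, by Nevanlinna theory. Their \S2 also describes a maximum argument of Deng, similar to the one that starts our proof of Theorem \ref{C}.

The conclusion of Proposition \ref{mirror} is known: it is a removable singularity statement of the type of \cite{SU81}, and follows from \cite[\S7]{CD21} in the setting needed here. See also \cite[Theorem 10.25]{BBT24}, where pluriharmonic norms are extended by solving a Dirichlet problem. Our proof adapts the classical reflection argument for gradient estimates of solutions of Poisson's equation \cite[\S3.4]{GT01}. Pseudo-Picard hyperbolicity for more general local systems, which we do not consider, is studied in \cite{CDY22}.

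\section*{Notations}
\begin{itemize}[leftmargin=0.5cm]
\item Manifolds are connected. We write $\Delta$ for the unit disk, $\Delta^*=\Delta\setminus\{0\}$, and $\ddc=\frac{i}{2\pi}\partial\bar\partial$.
\item A \emph{compact K\"ahler log pair} $(X,B)$ is a compact K\"ahler manifold with a simple normal crossing divisor, possibly empty. An \emph{admissible chart} is a coordinate polydisk $\Delta^n$ in which $B=\{z_1\cdots z_\ell=0\}$, with $\ell\geq0$.
\item A \emph{quasi-compact K\"ahler manifold} is a dense Zariski open subset of a compact K\"ahler manifold. By Hironaka's theorem it has the form $X\setminus B$ for such a pair.
\item For $\alpha=i\sum\alpha_{j\bar k}\,dz_j\wedge d\bar z_k$ we put $\det\alpha=\det(\alpha_{j\bar k})$. For a holomorphic curve $f$ we write $f^*\alpha=|f'|_\alpha^2\,i\,dz\wedge d\bar z$.
\item The class of a closed current $T$ is $\{T\}$, and psh means plurisubharmonic.
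\end{itemize}

\section{Technical preliminaries}\label{sec:prelim}

\subsection{Harmonic bundles}
Let $E$ be a holomorphic vector bundle with a hermitian metric $h$ and Chern connection $D_h$. Let $\theta$ be a holomorphic $1$-form with values in $\End(E)$ such that $\theta\wedge\theta=0$. The triple $(E,\theta,h)$ is a \emph{harmonic bundle} if the connection $D_h+\theta+\theta^*$ is flat; its \emph{monodromy} is that of this connection. Separating the types and the self-adjoint parts in the flatness equation gives
\begin{equation}\label{eq:hitchin}
D_h\theta=0,\qquad D_h\theta^*=0,\qquad D_h^2=-(\theta\wedge\theta^*+\theta^*\wedge\theta).
\end{equation}
The bundle is \emph{nilpotent} if $\theta(\xi)$ is nilpotent for every tangent vector $\xi$. Both notions are stable under holomorphic pull-back. On $\End(E)$ we use the Hilbert--Schmidt norm.

\subsection{Hyperbolicity}
\begin{dfn}
Let $(X,B)$ be a compact K\"ahler log pair and $Z\subsetneq X$ an analytic subset containing $B$. For an irreducible subvariety $V\not\subset Z$ of positive dimension, let $g\colon M\to V$ denote a resolution such that $M$ is K\"ahler and $B_M:=g^{-1}(B)_{\rm red}$ has simple normal crossings. Modulo $Z$, the pair is
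\begin{enumerate}[label=(\roman*)]
\item \emph{of log general type} if $K_M+B_M$ is big for all such $V$;
\item \emph{algebraically hyperbolic} if there is $\ep>0$ such that $\deg(K_M+B_M)\geq\ep\int_Mg^*\omega_X$ for all such $V$ of dimension one;
\item \emph{Picard hyperbolic} if each holomorphic map $\Delta^*\to X\setminus B$ whose image is not contained in $Z$ extends to a holomorphic map $\Delta\to X$.
\end{enumerate}
We use the same words for $X\setminus B$. The prefix \emph{pseudo} means ``modulo some $Z$''.
\end{dfn}

\subsection{Plurisubharmonic functions and currents}
We begin with the Ahlfors--Schwarz lemma \cite{Ahl38}. Its second assertion follows from the first on the universal cover.

\begin{lem}[Ahlfors]\label{ahlfors}
Let $\lambda\geq0$ be a continuous function on $\Delta$. Suppose that, where $\lambda>0$, it is smooth and $\ddc\log\lambda\geq\lambda\,i\,dz\wedge d\bar z$. Then $\lambda\leq(1-|z|^2)^{-2}$. The same hypotheses on $\Delta^*$ give $\lambda\leq|z|^{-2}(\log|z|^2)^{-2}$.
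\end{lem}

We also use the following textbook facts; see \cite{Dem12} for the first three and \cite[\S4.4]{Hor90} for the last.
\begin{enumerate}[label=(F\arabic*)]
\item A continuous function with values in $[-\infty,\infty)$ is psh if it is psh where it is finite. A psh function on the complement of a proper analytic subset extends to a psh function if it is locally bounded above near that subset. Subtracting local potentials, one sees that both statements preserve an inequality $\ddc\psi\geq\beta$ with $\beta$ smooth, closed and semipositive.
\item A holomorphic function on the complement of a proper analytic subset extends holomorphically if it is locally $L^2$ near that subset.
\item (Skoda) A closed positive current on the complement of an analytic subset, with locally finite mass near that subset, remains closed when extended by zero.
\item (H\"ormander--Bombieri) If $\psi\not\equiv-\infty$ is psh, then near each point there is a holomorphic function $a\not\equiv0$ with $|a|^2e^{-\psi}$ integrable.
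\end{enumerate}

A \emph{K\"ahler current} is a closed $(1,1)$-current dominating a K\"ahler form. A class $\alpha$ containing one is \emph{big}. Its \emph{non-K\"ahler locus} $E_{nK}(\alpha)$ is the set of points near which no K\"ahler current in $\alpha$ is smooth. The next statement combines \cite[Theorem 1.2 and \S4]{Bou02} and \cite[Theorem 3.17]{Bou04}.

\begin{thm}[Boucksom]\label{boucksom}
Let $T$ be a closed positive $(1,1)$-current on a compact K\"ahler manifold $M$. Assume that $T$ dominates a K\"ahler form on some nonempty open set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The class $\{T\}$ is big and $E_{nK}(\{T\})$ is a proper analytic subset. Some K\"ahler current in $\{T\}$ is smooth outside this subset and has local potentials tending to $-\infty$ along it.
\item If $\{T\}=c_1(L)$, the line bundle $L$ is big.
\item If $\{T\}$ is nef, then $\{T\}^{\dim M}>0$.
\end{enumerate}
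\end{thm}

\section{The metric and its weight}\label{sec:metric}
In this section we construct the form $\omega$ and the function $u$ required by Theorem \ref{C}.

\begin{proposition}\label{curvature}
Let $(E,\theta,h)$ be a nilpotent harmonic bundle on a complex manifold $U$ of dimension $n$. There is $\kappa>0$ such that $\omega:=\kappa\,i\tr(\theta\wedge\theta^*)$ satisfies condition \textup{(a)} for all holomorphic maps to $U$. This form is closed and semipositive, and it is positive definite exactly where $\theta$ is injective.
\end{proposition}

\begin{proof}
The last sentence follows from \eqref{eq:hitchin} and $|\xi|^2_\omega=\kappa|\theta(\xi)|^2$. A nonzero nilpotent matrix is not normal. By compactness there is therefore $c>0$, depending only on the rank of $E$, such that $|[A^*,A]|^2\geq c|A|^4$ for all nilpotent $A$.

Let $g\colon M\to U$ be holomorphic. Where $g^*\omega>0$, the map $g^*\theta$ makes $T_M$ a holomorphic subbundle of $\End(g^*E)$, and $g^*\omega$ is $\kappa$ times the induced metric. Take a tangent vector $\xi\neq0$, put $A=(g^*\theta)(\xi)$, and complete $A_1=A/|A|$ to an orthonormal basis $(A_j)$ of the fiber of this subbundle. Each $A_j$ commutes with $A$, because $\theta\wedge\theta=0$. By \eqref{eq:hitchin}, the curvature of $\End(g^*E)$ evaluated on $(\xi,\bar\xi)$ is $-[[A,A^*],\,\cdot\,]$. Since curvature decreases in holomorphic subbundles, the Jacobi identity gives
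\[
(\partial\bar\partial\log\det g^*\omega)(\xi,\bar\xi)\geq\sum_j\big\langle[[A,A^*],A_j],A_j\big\rangle=\sum_j|[A^*,A_j]|^2\geq c|A|^2 .
\]
So $\kappa=c/(2\pi(n+1))$ works.
\end{proof}

In particular Lemma \ref{ahlfors} applies to $|f'|^2_\omega$ for every holomorphic curve $f$ in $U$. For $f\colon\Delta^*\to U$ it gives
\begin{equation}\label{eq:poincare}
|f'|_\omega^2\leq|z|^{-2}(\log|z|^2)^{-2}.
\end{equation}

Now let $U=Y\setminus D$, where $(Y,D)$ is a compact K\"ahler log pair with K\"ahler form $\omega_Y$, and assume that $\theta$ is injective at some point. Let $s$ be the canonical section of $\mathcal O_Y(D)$, and fix a smooth metric with $\|s\|\leq1$.

\begin{lem}\label{weight}
The extension $\varpi$ of $\omega$ by zero is a closed positive current on $Y$ with big class. Put $Z:=D\cup E_{nK}(\{\varpi\})$. There are $\ep>0$ and a smooth function $u$ on $Y\setminus Z$, tending to $-\infty$ along $Z$, such that
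\[
\omega+\ddc u\geq\ep\,\omega_Y\qquad\text{and}\qquad u\leq\ep\log\|s\|^2 .
\]
\end{lem}

\begin{proof}
In an admissible chart, apply Lemma \ref{ahlfors} to the coordinate disks, which are punctured in the first $\ell$ directions. This bounds the diagonal coefficients of $\omega$. By the Cauchy--Schwarz inequality we get, near the center of the chart,
\begin{equation}\label{eq:phi}
\omega\leq C\ddc\phi,\qquad\phi:=|z|^2-\sum_{j\leq\ell}\log(-\log|z_j|^2).
\end{equation}
As $\phi$ is psh on the whole chart, $\omega$ has finite mass and $\varpi\leq C\ddc\phi$. So $\varpi$ is closed by (F3).

Theorem \ref{boucksom}(i) provides a K\"ahler current $T=\varpi+\ddc u_0$, where $u_0$ is smooth on $Y\setminus Z$ and tends to $-\infty$ along $Z\cap U$. Locally $\ddc(u_0+C\phi)\geq T\geq0$, so $u_0+C\phi$ is locally bounded above. Thus $u_0$ has at most $\log\log$ growth along $D$. For every $\ep>0$, the function $u_0+\ep\log\|s\|^2$ is therefore bounded above on $Y\setminus Z$ by a constant $C_\ep$. Put
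\[
u:=u_0+2\ep\log\|s\|^2-C_\ep .
\]
The second inequality holds, and $u\to-\infty$ along $Z$. The first inequality holds for small $\ep$, because $T$ is a K\"ahler current and $\ddc\log\|s\|^2$ agrees on $U$ with a smooth form on $Y$.
\end{proof}

\section{Criterion for hyperbolicity}
In this section we assume the hypotheses of Theorem \ref{C} and put $\Omega:=e^u\omega\leq\omega$. Let $g$ be a holomorphic map from a $p$-dimensional manifold to $X\setminus Z$. Where $g^*\omega>0$ we have $1\leq p\leq n$, so (a) and (b) give
\begin{equation}\label{eq:ricci}
\ddc\log\det g^*\Omega\ \geq\ p\,g^*(\ep\omega_X-\omega)+(n+1)\,g^*\omega\ \geq\ g^*\Omega+\ep\,g^*\omega_X .
\end{equation}
We use the term $g^*\Omega$ to bound $\det g^*\Omega$ from above. The term $\ep g^*\omega_X$ then yields the conclusions.

\begin{lem}\label{volume}
Let $M$ be a complex manifold with a simple normal crossing divisor $B_M$. Let $g\colon M\setminus B_M\to X\setminus B$ be holomorphic, with $g^*\omega>0$ at some point of $g^{-1}(X\setminus Z)$. In each admissible chart of $(M,B_M)$, the function
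\[
\psi:=\log\big(|z_1\cdots z_\ell|^2\det g^*\Omega\big)
\]
extends to a psh function, not identically $-\infty$. It satisfies $\ddc\psi\geq\ep g^*\omega_X$ on every open set to which $g$ extends holomorphically.
\end{lem}

\begin{proof}
Take a point of the chart outside $B_M\cup g^{-1}(Z)$. Let $f$ be the restriction of $g$ to the $j$-th coordinate disk through this point, punctured if $j\leq\ell$. The set $f^{-1}(Z)$ is discrete, and by (c) the function $|f'|_\Omega^2$ extends continuously by zero across it. By \eqref{eq:ricci} with $p=1$, Lemma \ref{ahlfors} applies to this function. It bounds the $j$-th diagonal coefficient of $g^*\Omega$, and Hadamard's inequality gives
\[
e^\psi\leq\prod_{j\leq\ell}(\log|z_j|^2)^{-2}\prod_{j>\ell}(1-|z_j|^2)^{-2}.
\]
So $\psi$ is locally bounded above on the whole chart. By \eqref{eq:ricci} and (F1), it extends across $g^{-1}(Z)$, and then across $B_M$, with the required inequality. On overlapping charts the functions $\psi$ differ by pluriharmonic functions. Since $M$ is connected and one of them is finite somewhere, none is identically $-\infty$.
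\end{proof}

\begin{lem}\label{extend}
Let $\Sigma\subsetneq\Delta^p$ be an analytic subset and $g\colon\Delta^p\setminus\Sigma\to\bP^N$ a holomorphic map. Suppose that a psh function $\psi\not\equiv-\infty$ on $\Delta^p$ satisfies $\ddc\psi\geq\delta\,g^*\omega_{FS}$ outside $\Sigma$, where $\delta>0$ and $\omega_{FS}=\ddc\log\sum|x_j|^2$. Then $g$ is meromorphic on $\Delta^p$.
\end{lem}

\begin{proof}
We may assume that $\delta=1$ and that the image of $g$ is not contained in $\{x_0=0\}$. Put $F_j=(x_j/x_0)\circ g$ for $1\leq j\leq N$, and
\[
\psi_0:=\psi-\log\Big(1+\sum|F_j|^2\Big).
\]
Outside $\Sigma$ and the poles of the $F_j$, this function is psh and at most $\psi$. By (F1) it extends to a psh function on $\Delta^p$. Near any point, (F4) gives a holomorphic $a\not\equiv0$ with $|a|^2e^{-\psi_0}$ integrable. Since $|aF_j|^2\leq e^{\psi}|a|^2e^{-\psi_0}$, the functions $aF_j$ are locally $L^2$. By (F2) they are holomorphic, so each $F_j$ is meromorphic.
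\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $g\colon M\to V$ be a K\"ahler resolution of a positive-dimensional subvariety $V\not\subset Z$, with $B_M=g^{-1}(B)_{\rm red}$ simple normal crossing. We first check that $g^*\omega>0$ somewhere. Theorem \ref{boucksom}(i), applied to $g^*\omega_X$, gives a function $v$ which tends to $-\infty$ along a proper analytic subset of $M$, and which is smooth with $g^*\omega_X+\ddc v>0$ elsewhere. The function $u\circ g+\ep v$ attains its maximum on $M$ at a point where both terms are smooth. At that point, by (b),
\[
g^*\omega\geq g^*\omega+\ddc(u\circ g+\ep v)\geq\ep(g^*\omega_X+\ddc v)>0 .
\]

So Lemma \ref{volume} applies. The functions $\psi$ are the local weights of a singular metric on $K_M+B_M$, namely the one induced by the volume form of $g^*\Omega$. Its curvature current is at least $\ep g^*\omega_X$. Hence $K_M+B_M$ is big, by Theorem \ref{boucksom}(ii). If $V$ is a curve, integration gives $\deg(K_M+B_M)\geq\ep\int_Mg^*\omega_X$. The case $V=X$ shows that $X$ is Moishezon. Being K\"ahler, it is projective by Moishezon's theorem. Fix an embedding $X\subset\bP^N$; then $\omega_X$ dominates a positive multiple of $\omega_{FS}|_X$.

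Finally, let $f\colon\Delta^*\to X\setminus B$ be holomorphic, with image not contained in $Z$. There is a subharmonic function $\psi\not\equiv-\infty$ on $\Delta$ with $\ddc\psi\geq\ep f^*\omega_X$ on $\Delta^*$. If $f^*\omega\not\equiv0$, it is given by Lemma \ref{volume} for the pair $(\Delta,\{0\})$. If $f^*\omega\equiv0$, we take $\psi=u\circ f\leq0$ and use (b) and (F1). By Lemma \ref{extend}, $f$ is meromorphic at $0$. In one variable this means that $f$ extends to a holomorphic map $\Delta\to X$.
\end{proof}

Now that $X$ is known to be projective, the two lemmas also give the following.

\begin{proposition}\label{mero}
Every map $g$ as in Lemma \ref{volume} is meromorphic on $M$.\qed
\end{proposition}

\section{Proof of Theorem \ref{A}}
\begin{proof}[Proof of Theorem \ref{A}]
Write $U=Y\setminus D$ with $(Y,D)$ a compact K\"ahler log pair, and take $\omega$, $Z$ and $u$ from \S\ref{sec:metric}. Conditions (a) and (b) hold by Proposition \ref{curvature} and Lemma \ref{weight}. Condition (c) holds because $\omega$ is smooth on $U$ and $e^u$ tends to $0$ along $Z$. By Theorem \ref{C}, the manifold $Y$ is projective, and $(Y,D)$ is of log general type, Picard hyperbolic and algebraically hyperbolic modulo $Z$.

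For the uniqueness, let $g\colon U'\to U$ be a biholomorphism from an algebraic variety. Choose a smooth compactification of $U'$ with simple normal crossing boundary. By Proposition \ref{mero}, $g$ is meromorphic on it. The graph of $g$ is then algebraic, by GAGA, so $g$ is an isomorphism of varieties.
\end{proof}

\section{Compactifications of a finite unramified cover}
We now prove Theorem \ref{B} in a more precise form.

\begin{thm}\label{strong}
Let $(Y,D)$ be a compact K\"ahler log pair. Suppose that $U=Y\setminus D$ carries a nilpotent harmonic bundle $(E,\theta,h)$ with $\theta$ injective at some point, and put $Z=D\cup E_{nK}(\{\varpi\})$ as in Lemma \ref{weight}. There is a finite unramified cover $\mu\colon\tilde U\to U$, with $\tilde U$ quasi-projective, such that for every smooth projective compactification $X$ of $\tilde U$ the set $\tilde Z:=X\setminus\mu^{-1}(U\setminus Z)$ is a proper Zariski closed subset, and
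\begin{enumerate}[label=\textup{(\roman*)}]
\item all irreducible subvarieties of $X$ not contained in $\tilde Z$, including $X$, are of general type;
\item $X$ is Picard hyperbolic modulo $\tilde Z$;
\item $X$ is algebraically hyperbolic modulo $\tilde Z$.
\end{enumerate}
Moreover, $Z$ contains no point of $U$ at which $\theta$ is injective.
\end{thm}

The proof needs one local result, which improves \eqref{eq:poincare} when there is no monodromy.

\begin{proposition}\label{mirror}
If a nilpotent harmonic bundle on $\Delta^*$ has trivial monodromy, then $|\theta(\partial/\partial z)|$ is bounded near $0$.
\end{proposition}

\begin{proof}
Let $N$ be the space of positive definite hermitian matrices of size $\operatorname{rank}E$, with the metric $|\dot H|^2=\tr\big((H^{-1}\dot H)^2\big)$. It is complete, simply connected and nonpositively curved. In a global flat frame, $h$ is a single-valued map $H\colon\Delta^*\to N$, and $H^{-1}dH=-2(\theta+\theta^*)$. This map is harmonic, as the harmonic map equation $D_h{*}(\theta+\theta^*)=0$ follows from \eqref{eq:hitchin}; see \cite{Cor88} or \cite[\S1]{Sim92}.

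A nilpotent endomorphism $A$ has $\tr A^2=0$, so $|A+A^*|^2=2|A|^2$. Hence $H$ has the same speed
\[
\sigma:=\sqrt8\,|\theta(\partial/\partial z)|
\]
in all Euclidean unit directions. Put $K(r)=\max_{|z|=r}\sigma$. By \eqref{eq:poincare}, $rK(r)\to0$ as $r\to0$.

On the half-disk $Q=\{|z|<\frac12,\ \Imag z>0\}$, consider
\[
\delta(z):=\dist\big(H(z),H(\bar z)\big).
\]
The distance is a convex function on $N\times N$, so the distance between two harmonic maps to $N$ is subharmonic \cite{SY79}. Thus $\delta$ is subharmonic. The shorter arc from $z$ to $\bar z$ on the circle of radius $|z|$ has length at most $\pi\Imag z$. Therefore
\[
\delta(z)\leq\pi K(|z|)\Imag z\qquad\text{on }\overline Q\setminus\{0\}.
\]
It follows that $\delta$ extends continuously to $\overline Q$ with $\delta(0)=0$, and that $\delta\leq\pi K(\frac12)\Imag z$ on $\partial Q$. By the maximum principle,
\[
\delta(z)\leq\pi K(\tfrac12)\Imag z\qquad\text{on }Q.
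\]
Take $z=x+iy$ with $0<x<\frac12$, divide by $y$ and let $y\to0$. We get $2\sigma(x)\leq\pi K(\frac12)$. Rotating the coordinate does not change $K$, so the same bound holds on every radius.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By the proof of Theorem \ref{A}, $Y$ is projective. Take $\omega$, $u$ and $\ep$ from \S\ref{sec:metric}, and fix an integer $m>1/\ep$.

\smallskip\noindent\emph{Step 1: the cover.}
Consider germs $g\colon(\Delta,0)\to Y$ with $g^{-1}(D)=\{0\}$ and $\operatorname{ord}_0g^*D<m$. Cover $D$ by finitely many admissible charts. In a chart containing $g(0)$, the image of a small circle around $0$ has class
\[
\big(\operatorname{ord}_0(z_j\circ g)\big)_{j\leq\ell}\in\mathbb Z^\ell=\pi_1\big((\Delta^*)^\ell\times\Delta^{n-\ell}\big).
\]
These integers are nonnegative and have sum less than $m$. So the loops obtained in this way fall into finitely many conjugacy classes of $\pi_1(U)$, represented by $\gamma_1,\dots,\gamma_t$.

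Let $\rho$ be the monodromy representation. Its image $\Gamma$ is a finitely generated linear group, hence residually finite by Malcev's theorem \cite{Mal40}. Choose a normal subgroup $\Gamma'\subset\Gamma$ of finite index that contains none of the nontrivial elements among the $\rho(\gamma_j)$. Let $\mu\colon\tilde U\to U$ be the cover defined by $\rho^{-1}(\Gamma')$. It is quasi-projective by the Riemann existence theorem. By construction:
\begin{itemize}
\item[$(*)$] if a germ $g$ as above lifts to $\tilde U$ on a punctured neighborhood of $0$, then $g^*(E,\theta,h)$ has trivial monodromy there.
\end{itemize}

\smallskip\noindent\emph{Step 2: the weight on $X$.}
Let $X$ be a smooth projective compactification of $\tilde U$. The map $\mu$ is rational on $X$. (If $X$ is only given as an analytic compactification, apply Proposition \ref{mero} on a log resolution.) In particular $\tilde Z$ is Zariski closed. Let $X'\subset X\times Y$ be the closure of the graph of $\mu$, with projections $\pi\colon X'\to X$ and $q\colon X'\to Y$. Since $\mu$ is proper, $q^{-1}(U)=\tilde U$.

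Choose ample line bundles $L_X$ on $X$ and $L_Y$ on $Y$, with positively curved metrics, and let $\omega_X$ be the curvature form of $L_X$. For large $k$, the sheaf $L_Y^k\otimes q_*\pi^*L_X^{-1}$ is globally generated. As $q$ is finite over $U$, the line bundle $q^*L_Y^k\otimes\pi^*L_X^{-1}$ then has finitely many sections $\tau_j$ with no common zero in $\tilde U$. After rescaling them, $v:=\log\sum\|\tau_j\|^2$ is a smooth nonpositive function on $\tilde U$, and $\ddc v\geq\omega_X-C\mu^*\omega_Y$ for some $C>0$. On $X\setminus\tilde Z$ put
\[
\tilde\omega:=\mu^*\omega,\qquad\tilde u:=u\circ\mu+\frac\ep C\,v\ \leq\ u\circ\mu .
\]
Then $\tilde\omega+\ddc\tilde u\geq\frac\ep C\,\omega_X$. Also $\tilde u\to-\infty$ along $\tilde Z$, because $\mu$ is proper. Thus $(\tilde\omega,\tilde u)$ satisfies conditions (a) and (b) on the pair $(X,\varnothing)$.

\smallskip\noindent\emph{Step 3: condition \textup{(c)}.}
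Let $f\colon\Delta\to X$ be holomorphic with $f^{-1}(\tilde Z)=\{0\}$. As $\mu$ is rational, $\mu\circ f$ extends to a holomorphic map $g\colon\Delta\to Y$. We have $g(\Delta^*)\subset U$ and $|f'|_{\tilde\omega}=|g'|_\omega$.

Suppose that $\operatorname{ord}_0g^*D<m$. Then $|g'|_\omega$ is bounded near $0$. This is clear if $g(0)\in U$, and otherwise it follows from $(*)$ and Proposition \ref{mirror}. Since $e^{\tilde u\circ f}\to0$, condition (c) holds.

Suppose that $\operatorname{ord}_0g^*D\geq m$. Then Lemma \ref{weight} and \eqref{eq:poincare} give
\[
e^{\tilde u\circ f}|g'|^2_\omega\leq\|s\circ g\|^{2\ep}\,|g'|^2_\omega=O(|z|^{2m\ep-2}),
\]
which tends to $0$ because $m\ep>1$.

Theorem \ref{C} now applies to $(X,\varnothing)$ and $\tilde Z$. This proves (i)--(iii), and with them Theorem \ref{B}.

\smallskip\noindent\emph{Step 4: the last assertion.}
Here we argue as in \cite{CD21}. By \eqref{eq:phi}, all Lelong numbers of $\varpi$ vanish, so $\{\varpi\}$ is nef \cite[Corollary 6.4]{Dem92}. Collins and Tosatti \cite{CT15} proved that the non-K\"ahler locus of a nef and big class $\alpha$ is the union of the positive-dimensional irreducible subvarieties $V$ with $\alpha^{\dim V}\cdot V=0$. Let $V$ be a positive-dimensional irreducible subvariety through a point of $U$ where $\theta$ is injective, and let $g\colon M\to V$ be a K\"ahler resolution. The closed positive current $g^*\varpi$ has nef class, and is a K\"ahler form on some open set. By Theorem \ref{boucksom}(iii), $\{\varpi\}^{\dim V}\cdot V>0$. So that point does not lie in $E_{nK}(\{\varpi\})$.
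\end{proof}

\end{document}
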